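\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[The Hille--Perling counterexample]{A Short Proof of the Hille--Perling Counterexample to King's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hille and Perling disproved King's conjecture by showing that a certain toric surface of
Picard number 5 carries no strongly exceptional sequence of seven line bundles. We give a
one-page proof of their theorem. On this surface every $(-2)$-class is effective up to
sign, so the anticanonical degree increases strictly along a strongly exceptional
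sequence. For seven bundles this contradicts the signature of the intersection form.
\end{abstract}

\maketitle

\section{Introduction}

A tilting sheaf on a smooth complete variety identifies its bounded derived category with
that of a finite-dimensional algebra \cite{Bondal}. This description is most explicit
when the sheaf splits into line bundles, as it does in Beilinson's example of projective
space. King proposed that toric varieties always behave in this way:

\medskip
{\bf Conjecture} \cite{King}{\bf :} Every smooth complete toric variety admits a tilting
sheaf whose indecomposable summands are line bundles.
\medskip

Suitably numbered, the distinct summands $\sL_1, \dots, \sL_t$ of such a sheaf are a
{\em strongly exceptional sequence}:
\begin{equation*}
\Hom(\sL_j, \sL_i) = 0 \ \text{ for } i < j, \qquad
\Ext^k(\sL_i, \sL_j) = 0 \ \text{ for } k > 0 \text{ and all } i, j.
\end{equation*}
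Their number $t$ equals the rank of the Grothendieck group.

Hille and Perling \cite{HP06} refuted the conjecture with the smooth complete toric
surface $X$ whose rays are generated by
\begin{gather*}
l_1 = (1,-1), \quad l_2 = (2,-1), \quad l_3 = (3,-1), \quad l_4 = (1,0), \\
l_5 = (0,1), \quad l_6 = (-1,2), \quad l_7 = (0,-1).
\end{gather*}
It is a threefold iterated blow-up of $\mathbb{F}_2$, and its Grothendieck group has rank
7. They list all line bundles $\sL$ on $X$ such that neither $\sL$ nor $\sL^*$ has higher
cohomology, and then rule out sequences of length 7 case by case. Later they classified
the full strongly exceptional sequences of line bundles on all smooth complete toric
surfaces, from which the counterexample can be recovered (see \cite[Theorem 8.2]{HP11},
\cite[Section 4]{Perling}). Micha{\l}ek \cite{Michalek} and Efimov \cite{Efimov} have
given counterexamples of higher dimension; their arguments do not treat $X$.

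Here we prove the theorem of \cite{HP06} without either classification. The point is that
in a strongly exceptional sequence of seven line bundles on a rational surface, two
members must have no morphisms in either direction. Their difference $D$ is then a
{\em $(-2)$-class}, that is, $D^2 = -2$ and $K \cdot D = 0$, and neither $D$ nor $-D$ is
effective. On $X$ no such class exists.

The ingredients are known. The Riemann--Roch identity (\ref{rr}) is
\cite[Lemma 3.3]{HP11}, and the orthogonality in the last step is an instance of the
relations defining the toric systems of that paper. The list of $(-2)$-classes is
classical \cite[Chapter IV]{Manin}. Elagin, Xu and Zhang \cite{EXZ} use effectivity of
$(-2)$-classes as a test for strong exceptionality, and determine which weak del Pezzo
surfaces carry full cyclic strongly exceptional sequences of line bundles. What we add is
the observation that on $X$ this test, together with the signature of the intersection
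form, already gives the whole theorem. We prove these ingredients below, assuming only
the Riemann--Roch formula and the standard description of blow-ups.

{\bf Overview:} Section \ref{setup} fixes a basis of $\Pic(X)$ and records what
Riemann--Roch says about a strongly exceptional pair. Section \ref{classification}
determines the $(-2)$-classes. The theorem is stated and proved in section \ref{main}.

\section{The setup}\label{setup}

We work over an algebraically closed field of any characteristic. We write $K$ for the
canonical class of $X$ and $D_i$ for the invariant prime divisor belonging to $l_i$. A
class $D$ is {\em effective} if $h^0(D) := \dim H^0(X, \sO(D))$ is positive. For toric
blow-ups see \cite[Sections 2.4 and 2.5]{Fulton}.

\subsection{The Picard group}
Any two of $l_1, l_6, l_7$ form a lattice basis and $l_1 + l_6 + l_7 = 0$, so these three
vectors span the fan of $\mathbb{P}^2$. The remaining rays arise from the successive
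subdivisions
\begin{equation*}
l_5 = l_1 + l_6, \qquad l_4 = l_1 + l_5, \qquad l_2 = l_1 + l_4, \qquad l_3 = l_2 + l_4.
\end{equation*}
Thus $X$ is obtained from $\mathbb{P}^2$ by four blow-ups. Let $H$ be the pull-back of a
line and let $R_1, \dots, R_4$ be the total transforms of the exceptional curves, in this
order. These classes are an orthogonal basis of $\Pic(X)$, with
\begin{equation*}
H^2 = 1, \qquad R_i^2 = -1, \qquad -K = 3H - R_1 - R_2 - R_3 - R_4.
\end{equation*}
In particular, the intersection form has signature $(1,4)$.

Inserting the ray $l_i + l_j$ blows up the point where the curves belonging to $l_i$ and
$l_j$ meet. The classes of the strict transforms are therefore
\begin{gather*}
D_1 = H - R_1 - R_2 - R_3, \qquad D_5 = R_1 - R_2, \qquad D_4 = R_2 - R_3 - R_4, \\
D_2 = R_3 - R_4, \qquad D_3 = R_4.
\end{gather*}
So $R_1 - R_2$, $R_2 - R_3$ and $R_3 - R_4$ are represented by $D_5$, $D_3 + D_4$ and
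$D_2$. Taking sums, we find that
\begin{equation}\label{effective}
R_i - R_j \text{ is effective whenever } i \leq j.
\end{equation}

\subsection{Strongly exceptional pairs}
Let $\sO(E), \sO(E')$ be a strongly exceptional sequence and put $D = E' - E$. Then
$\sO(D)$ has no higher cohomology and $\sO(-D)$ has no cohomology at all. The
Riemann--Roch formula gives
\begin{equation*}
h^0(D) = \chi(D) = 1 + \tfrac{1}{2}(D^2 - K \cdot D), \qquad
0 = \chi(-D) = 1 + \tfrac{1}{2}(D^2 + K \cdot D).
\end{equation*}
Subtracting and adding these equations, we obtain
\begin{equation}\label{rr}
h^0(D) = -K \cdot D = D^2 + 2.
\end{equation}

\section{Classification of $(-2)$-classes}\label{classification}

\begin{lemma}\label{roots}
Let $D \in \Pic(X)$ satisfy $D^2 = -2$ and $K \cdot D = 0$. Then $D$ or $-D$ is
effective.
\end{lemma}

\begin{proof}
Write $D = aH - \sum_{i=1}^4 b_i R_i$. After a change of sign we have $a \geq 0$. The
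hypotheses read
\begin{equation*}
\sum b_i^2 = a^2 + 2, \qquad \sum b_i = 3a.
\end{equation*}
By the Cauchy--Schwarz inequality $9a^2 \leq 4(a^2 + 2)$, so $a$ is 0 or 1.

If $a = 0$, then $D = \pm(R_i - R_j)$ for some $i < j$, and (\ref{effective}) applies.

If $a = 1$, then one coefficient $b_i$ is 0 and the other three are 1. Hence
$D = D_1 + (R_i - R_4)$, which is effective by (\ref{effective}).
\end{proof}

\section{Anticanonical degrees and theorem}\label{main}

We can now prove the result of \cite{HP06}. As in that paper, the sequence is not assumed
to generate the derived category.

\begin{theorem}[Hille--Perling]
No seven line bundles on $X$ form a strongly exceptional sequence.
\end{theorem}

\begin{proof}
Suppose that $\sO(E_1), \dots, \sO(E_7)$ is strongly exceptional, and consider the
integers $d_i = -K \cdot E_i$. By (\ref{rr}),
\begin{equation}\label{degrees}
h^0(E_j - E_i) = d_j - d_i = (E_j - E_i)^2 + 2 \qquad \text{for } i < j.
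\end{equation}
In particular $d_i \leq d_j$. If equality held, then $D = E_j - E_i$ would be a
$(-2)$-class with $h^0(D) = 0$. Since also $h^0(-D) = 0$ by exceptionality, this would
contradict Lemma \ref{roots}. Therefore
\begin{equation*}
d_1 < d_2 < \dots < d_7.
\end{equation*}

Now set $P = E_3 - E_1$ and $Q = E_7 - E_4$. From (\ref{degrees}) we get
\begin{equation*}
P^2 = d_3 - d_1 - 2 \geq 0, \qquad Q^2 = d_7 - d_4 - 2 \geq 1,
\end{equation*}
and also
\begin{align*}
2\, P \cdot Q & = (E_7 - E_1)^2 + (E_4 - E_3)^2 - (E_7 - E_3)^2 - (E_4 - E_1)^2 \\
& = (d_7 - d_1) + (d_4 - d_3) - (d_7 - d_3) - (d_4 - d_1) = 0.
\end{align*}
As the intersection form has signature $(1,4)$ and $Q^2 > 0$, it is negative definite on
$Q^\perp$. But $P$ lies in $Q^\perp$ and $P^2 \geq 0$, so $P = 0$. This contradicts
$d_1 < d_3$.
\end{proof}

\begin{remark}
The torus action served only to show that $H - R_1 - R_2 - R_3$ and the three classes
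$R_i - R_{i+1}$ are effective. This stays true if the centre of the fourth blow-up is
moved to any other point of the third exceptional curve, so the same proof applies to all
these surfaces.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Bondal}
A.~I. Bondal, \emph{Representations of associative algebras and coherent sheaves},
Math. USSR Izv. \textbf{34} (1990), 23--42.

\bibitem{Efimov}
A.~I. Efimov, \emph{Maximal lengths of exceptional collections of line bundles},
J. London Math. Soc. (2) \textbf{90} (2014), 350--372; arXiv:1010.3755.

\bibitem{EXZ}
A.~Elagin, J.~Xu and S.~Zhang, \emph{On cyclic strong exceptional collections of line
bundles on surfaces}, Eur. J. Math. \textbf{7} (2021), 69--115; arXiv:2007.02140.

\bibitem{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{HP06}
L.~Hille and M.~Perling, \emph{A counterexample to King's conjecture},
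Compos. Math. \textbf{142} (2006), 1507--1521; arXiv:math/0602258.

\bibitem{HP11}
L.~Hille and M.~Perling, \emph{Exceptional sequences of invertible sheaves on rational
surfaces}, Compos. Math. \textbf{147} (2011), 1230--1280; arXiv:0810.1936.

\bibitem{King}
A.~King, \emph{Tilting bundles on some rational surfaces}, unpublished manuscript, 1997.

\bibitem{Manin}
Yu.~I. Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem{Michalek}
M.~Micha{\l}ek, \emph{Family of counterexamples to King's conjecture},
C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 67--69; arXiv:1009.0821.

\bibitem{Perling}
M.~Perling, \emph{Examples for exceptional sequences of invertible sheaves on rational
surfaces}, arXiv:0904.0529.

\end{thebibliography}

\end{document}
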